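# The sharp form of Courtade's inequality for volumes of Minkowski sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtade conjectured that his three-summand entropy power inequality has the geometric counterpart
$$(|K||L|)^{1/n}+(|B||K+L+B|)^{1/n}\le(|K+B||L+B|)^{1/n},$$
where $K,L\subset\mathbb R^n$ are convex bodies and $B$ is the Euclidean ball. We determine its correct dimension-free form. The inequality holds in every dimension once the first term is multiplied by $1/2$, and no larger constant works in all dimensions. With the exponent $2/n$ of the entropy power in place of $1/n$, it holds with constant one. We also find the exact high-dimensional trade-off between the volumes involved. Finally, for every $n\ge3$, the original conjecture fails even for zonoids whose shape is arbitrarily close to that of a ball.

**Keywords:** Alexandrov–Fenchel inequality; entropy power; intrinsic volumes; log-submodularity; zonoids.

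## 1 Introduction

Entropy inequalities for sums of independent random vectors often have counterparts for volumes of Minkowski sums, with the Euclidean ball playing the role of the Gaussian law (Costa and Cover, 1984; Dembo et al., 1991). Let $N(X)=\exp\{2h(X)/n\}$ be the entropy power. For independent random vectors $X,Y,W$ in $\mathbb R^n$ with $W$ Gaussian, Courtade (2018) proved
$$N(X)N(Y)+N(W)N(X+Y+W)\le N(X+W)N(Y+W).\tag{1}$$
His conjectured counterpart, recorded in Fradelizi, Madiman, Meyer and Zvavitch (2024), is that all convex bodies $K,L$ satisfy
$$(|K||L|)^{1/n}+(|B||K+L+B|)^{1/n}\le(|K+B||L+B|)^{1/n}.\tag{2}$$
Equality holds when $K$ and $L$ are balls.

Those authors proved (2) in the plane. A 2026 preprint of Fradelizi and coauthors, which we cite from memory, disproves it for general convex bodies when $n\ge3$, using two orthogonal double bodies of revolution. We therefore claim no priority for the failure of (2) in that class. That failure leaves three questions: whether (2) holds with a smaller constant in front of its first term, what the best constant is, and whether (2) survives for zonoids.

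Even the constant zero is not obvious. It gives the Plünnecke–Ruzsa type inequality
$$|B||K+L+B|\le|K+B||L+B|.\tag{3}$$
If $B$ is replaced by a general convex body, (3) holds with a factor $3^n$ (Bobkov and Madiman, 2012), and an exponential factor is necessary (Fradelizi, Madiman and Zvavitch, 2024).

This paper makes three contributions.

- We prove (2) with the constant $1/2$ in every dimension. This yields (3) and the literal analogue of (1), with exponent $2/n$.
- We determine how large $|K+L+B|$ can be, up to a factor $(n+1)^2$, given $|K+B|$, $|L+B|$ and lower bounds on the relative volumes $|K|/|K+B|$ and $|L|/|L+B|$. It follows that $1/2$ is the best dimension-free constant.
- We disprove (2) for zonoids in every dimension $n\ge3$, using smooth perturbations of the ball.

Our approach reads the coefficients of the Steiner polynomial as a probability distribution, as Lotz et al. (2020) did for the Wills functional. We compare this distribution with a binomial law, and the problem becomes one about the overlap of two random sets.

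Section 2 presents the inequality, Section 3 its optimality, and Section 4 the result for zonoids. Section 5 discusses what remains open. All proofs are in the Appendix.

We use the following notation. A convex body is a nonempty compact convex set, $|\cdot|$ is volume, $B$ is the unit ball of $\mathbb R^n$, and $\kappa_m=\pi^{m/2}/\Gamma(1+m/2)$. Mixed volumes are denoted by $V(\cdot)$ and intrinsic volumes by $V_i$, so that
$$\kappa_{n-i}V_i(K)=\tbinom ni V(K[i],B[n-i]).$$
Standard facts about them are taken from Schneider (2014). We write $b_i(x)=\binom ni x^i(1-x)^{n-i}$ and
$$x_K=\Big(\frac{|K|}{|K+B|}\Big)^{1/n},\qquad z(K,L)=\Big(\frac{|B||K+L+B|}{|K+B||L+B|}\Big)^{1/n}.$$
Thus (2) reads $x_Kx_L+z(K,L)\le1$.

## 2 The inequality for general convex bodies

### 2.1 Reduction to binomial laws

Define $V_{ij}(K,L)$ by $V_k(sK+tL)=\sum_{i+j=k}V_{ij}(K,L)s^it^j$ for $s,t\ge0$. Steiner's formula gives
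$$|K+L+B|=\sum_{i+j\le n}\kappa_{n-i-j}V_{ij}(K,L).\tag{4}$$
We need the following tool.

**Proposition 1.** *For all convex bodies $K,L$ and $i+j\le n$, we have $V_{ij}(K,L)\le V_i(K)V_j(L)$.*

**Remark 1.** For $i+j=n$ this is the two-body case of the reverse Alexandrov–Fenchel inequality conjectured by Betke and Weil (1991). Böröczky and Hug (2020, 2022) treated the case $j=1$ and cases involving zonoids. We include a complete proof of the form we need. It borrows from Royen (2014) the idea of varying a correlation parameter along which Gram determinants are monotone.

The numbers $p_i(K)=\kappa_{n-i}V_i(K)/|K+B|$, $0\le i\le n$, form a probability vector with $p_n(K)=x_K^n$. Put
$$c_{ij}=\frac{\kappa_n\kappa_{n-i-j}}{\kappa_{n-i}\kappa_{n-j}}\quad(i+j\le n),\qquad c_{ij}=0\quad(i+j>n).$$
By (4) and Proposition 1,
$$z(K,L)^n\le\sum_{i,j}c_{ij}\,p_i(K)\,p_j(L),\tag{5}$$
and this inequality holds term by term. Define
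$$\Phi_n(x,y)=\Big\{\sum_{i,j}c_{ij}\,b_i(x)\,b_j(y)\Big\}^{1/n}.$$

**Proposition 2.** *Let $x,y\in(0,1)$. If $x_K\ge x$ and $x_L\ge y$, then $z(K,L)\le\Phi_n(x,y)$.*

### 2.2 The constant one half

We can now state the main result. For $n\le2$ it is contained in (2), which is true in those dimensions.

**Theorem 1.** *Let $n\ge3$. All convex bodies $K,L\subset\mathbb R^n$ satisfy*
$$\tfrac12(|K||L|)^{1/n}+(|B||K+L+B|)^{1/n}\le(|K+B||L+B|)^{1/n}.$$

**Corollary 1.** *Let $n\ge3$. All convex bodies $K,L\subset\mathbb R^n$ satisfy*
$$(|K||L|)^{2/n}+(|B||K+L+B|)^{2/n}\le(|K+B||L+B|)^{2/n}.$$

**Remark 2.** Theorem 1 does not follow from Proposition 2 alone, because $\Phi_n(x,y)$ slightly exceeds $1-xy/2$ when $x$ and $y$ are very small. The excess comes from the single coefficient $c_{11}$, and we remove it by a dichotomy. If both bodies are nearly round, the corresponding term of (5) can be improved. Otherwise the comparison with the binomial law can be improved.

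## 3 Optimality

### 3.1 The extremal profile

For $x,y\in(0,1)$, let
$$Z_n(x,y)=\sup\{z(K,L):x_K\ge x,\ x_L\ge y\},\qquad M_n(x,y)=\max_{i,j}c_{ij}b_i(x)b_j(y).$$
With the convention $0\log0=0$, put
$$D(\alpha\|x)=\alpha\log\frac\alpha x+(1-\alpha)\log\frac{1-\alpha}{1-x},$$
$$\Delta(\alpha,\beta)=(1-\alpha)\log(1-\alpha)+(1-\beta)\log(1-\beta)-(1-\alpha-\beta)\log(1-\alpha-\beta).$$

**Theorem 2.** *Let $x,y\in(0,1)$.*

*(i) For every $n$, we have $M_n\le Z_n^n\le\Phi_n^n\le(n+1)^2M_n$ at $(x,y)$.*

*(ii) As $n\to\infty$, $Z_n(x,y)$ converges to*
$$\Phi(x,y)=\max_{\alpha,\beta\ge0,\ \alpha+\beta\le1}\exp\big\{\tfrac12\Delta(\alpha,\beta)-D(\alpha\|x)-D(\beta\|y)\big\}.$$

*(iii) We have $\Phi(x,y)>1-xy$.*

Theorem 2 identifies the best bound on $z(K,L)$ in high dimensions. By (iii), this bound exceeds the conjectured one at every $(x,y)$. The near-extremal bodies are convex hulls of two balls in complementary subspaces. They generalize the double bodies of revolution mentioned in Section 1.

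### 3.2 The best constant

Let $\lambda_n$ be the largest constant that can replace $1/2$ in Theorem 1 in dimension $n$.

**Corollary 2.** *We have $\frac12\le\lambda_n\le\frac12+O\{(n^{-1}\log n)^{1/3}\}$. In particular, $\inf_n\lambda_n=\lim_n\lambda_n=1/2$.*

## 4 Zonoids

A zonoid is a limit of finite Minkowski sums of segments. The bodies used for Theorem 2 are very elongated and have conical boundaries, so one might hope that (2) holds for zonoids, or at least for nearly round bodies. The next theorem excludes both possibilities.

**Theorem 3.** *Let $n\ge3$. There are origin-symmetric zonoids $K,L\subset\mathbb R^n$, with smooth support functions arbitrarily close to $1$ in $C^2(S^{n-1})$, such that $(\delta K,\delta L)$ violates (2) for all sufficiently small $\delta>0$.*

**Remark 3.** For small bodies, (2) is an equality to second order along opposite perturbations of the ball. The sign of the fourth-order term is then decided by a resonance among three oscillating waves. This needs two independent tangential directions, which is why the construction is unavailable in the plane.

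## 5 Discussion

We have found the best dimension-free constant, but not the value of $\lambda_n$ for a fixed $n\ge3$. Theorems 1 and 3 give $1/2\le\lambda_n<1$. The best constant within the class of zonoids also remains open.

Convexity cannot be dropped from Theorem 1. Let each of $K$ and $L$ be a large ball together with many distant points, chosen so that the ball and the points each contribute about half of the volume of the parallel set. Arrange that all sums of a point of the first family and a point of the second are more than $2$ apart. In the limit $x_K^n=x_L^n=1/2$ and $z^n\ge1/4$, so any constant valid for all compact sets is at most $4^{1/n}-1$.

## References

- Betke, U. and Weil, W. (1991). Isoperimetric inequalities for the mixed area of plane convex sets. *Arch. Math.* 57, 501–507.
- Bobkov, S. and Madiman, M. (2012). Reverse Brunn–Minkowski and reverse entropy power inequalities for convex measures. *J. Funct. Anal.* 262, 3309–3339.
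- Böröczky, K. J. and Hug, D. (2020). A reverse Minkowski-type inequality. *Proc. Amer. Math. Soc.* 148, 4907–4922.
- Böröczky, K. J. and Hug, D. (2022). Reverse Alexandrov–Fenchel inequalities for zonoids. *Commun. Contemp. Math.* 24, 2150084.
- Cheeger, J., Müller, W. and Schrader, R. (1984). On the curvature of piecewise flat spaces. *Comm. Math. Phys.* 92, 405–454.
- Costa, M. and Cover, T. (1984). On the similarity of the entropy power inequality and the Brunn–Minkowski inequality. *IEEE Trans. Inform. Theory* 30, 837–839.
- Courtade, T. A. (2018). A strong entropy power inequality. *IEEE Trans. Inform. Theory* 64, 2173–2192.
- Dembo, A., Cover, T. and Thomas, J. (1991). Information theoretic inequalities. *IEEE Trans. Inform. Theory* 37, 1501–1518.
- Fradelizi, M., Madiman, M., Meyer, M. and Zvavitch, A. (2024). On the volume of the Minkowski sums of zonoids. *J. Funct. Anal.* 286, 110247.
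- Fradelizi, M., Madiman, M. and Zvavitch, A. (2024). Sumset estimates in convex geometry. *Int. Math. Res. Not.*
- Fradelizi, M. et al. (2026). Volume and projection inequalities I: zonoids and Courtade's conjecture. Preprint (cited from memory).
- Lotz, M., McCoy, M., Nourdin, I., Peccati, G. and Tropp, J. (2020). Concentration of the intrinsic volumes of a convex body. In *Geometric Aspects of Functional Analysis*, Springer.
- Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* 48, 139–145.
- Schneider, R. (2014). *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge University Press.

## A Proofs of the main results

By continuity, we may assume in the proofs of all upper bounds that $K$ and $L$ have interior points. We use three lemmas, which are proved in Section B.

For a face $F$ of a polytope $P$, let $\theta(F,P)$ be its external angle. Recall that $V_k(P)=\sum_{\dim F=k}\mathrm{vol}_k(F)\,\theta(F,P)$. The first lemma is a Schläfli-type identity; compare Cheeger et al. (1984).

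**Lemma A1.** *Let $P\subset\mathbb R^m$ be a full-dimensional polytope, let $0\le k<m$, and let $T_\rho$ be a smooth path of invertible linear maps. Then*
$$\sum_{\dim F=k}\mathrm{vol}_k(T_\rho F)\,\frac{d}{d\rho}\theta(T_\rho F,T_\rho P)=0.$$

**Lemma A2.** *Let $p,b$ be positive probability vectors on $\{0,\dots,n\}$ such that $p_i/b_i$ is log-concave and $p_n=b_n$. Then $\sum_ip_if_i\le\sum_ib_if_i$ for every nonincreasing sequence $f$.*

Let $S,T$ be independent uniformly random subsets of $\{1,\dots,n\}$ of sizes $i$ and $j$, and define
$$g_{ij}=\mathbb E\,2^{-|S\cap T|},\qquad h_{ij}=\mathbb P(S\cap T=\emptyset),\qquad \eta=\frac1{8n(n-1)}.$$
Note that $g_{i1}=1-i/(2n)$. If the two sizes are binomial, elements are included in $S$ and $T$ independently. Hence
$$\sum_{i,j}g_{ij}b_i(x)b_j(y)=(1-xy/2)^n,\qquad \sum_{i,j}h_{ij}b_i(x)b_j(y)=(1-xy)^n.\tag{A.1}$$

**Lemma A3.** *(i) The arrays $c_{ij}$ and $g_{ij}$ are nonincreasing in each index, and $c_{0j}=1$. If $n\ge3$, then also:*

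*(ii) $c_{11}\le g_{11}+\eta$ and $c_{31}\le g_{31}-3\eta$;*

*(iii) $c_{ij}\le g_{ij}$ for all $(i,j)\ne(1,1)$.*

### A.1 Proof of Proposition 1

By continuity, let $K$ and $L$ be full-dimensional polytopes. For $0\le\rho\le1$, define a linear map of $\mathbb R^{2n}$ by
$$T_\rho(u,v)=\big(u+\rho v,\ \sqrt{1-\rho^2}\,v\big).$$
It is invertible for $\rho<1$.

Let $F$ be an $i$-face of $K$ and $G$ a $j$-face of $L$. Let the columns of $U$ and $W$ be orthonormal bases of their direction spaces. Then
$$v_{FG}(\rho):=\mathrm{vol}_{i+j}\{T_\rho(F\times G)\}=\mathrm{vol}_i(F)\,\mathrm{vol}_j(G)\prod_l(1-\rho^2\sigma_l^2)^{1/2},$$
where $\sigma_l\in[0,1]$ are the singular values of $U^{\mathsf T}W$. So $v_{FG}$ is nonincreasing in $\rho$.

For $s,t>0$, the normal cone of $sK\times tL$ at $sF\times tG$ does not depend on $s,t$. Neither does the external angle $\theta_{FG}(\rho)$ of the image of this face under $T_\rho$. Therefore, for $\rho<1$ and $k\le n$,
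$$V_k\{T_\rho(sK\times tL)\}=\sum_{i+j=k}f_{ij}(\rho)s^it^j,\qquad f_{ij}=\sum_{\dim F=i,\ \dim G=j}v_{FG}\,\theta_{FG}.$$

Apply Lemma A1 to $sK\times tL$ and compare the coefficients of $s^it^j$. This gives $\sum v_{FG}\theta'_{FG}=0$ for each pair $(i,j)$. Hence
$$f'_{ij}=\sum v'_{FG}\,\theta_{FG}\le0.$$

At $\rho=0$ the external angles factorize, so $f_{ij}(0)=V_i(K)V_j(L)$. As $\rho\to1$, the body $T_\rho(sK\times tL)$ tends to $(sK+tL)\times\{0\}$. Intrinsic volumes are continuous and independent of the ambient dimension, so $f_{ij}(\rho)\to V_{ij}(K,L)$. The result follows. $\square$

### A.2 Proof of Proposition 2

By the Alexandrov–Fenchel inequality, the sequence $a_i=V(K[i],B[n-i])$ is log-concave. Since $p_i(K)$ is proportional to $\binom nia_i$, the ratio $p_i(K)/b_i(x_K)$ is log-concave. It equals $1$ at $i=n$. Lemma A2 and the stochastic monotonicity of binomial laws give
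$$\sum_ip_i(K)f_i\le\sum_ib_i(x_K)f_i\le\sum_ib_i(x)f_i\quad\text{for nonincreasing }f.\tag{A.2}$$
Apply (A.2) to each index in (5), using Lemma A3(i). $\square$

### A.3 Proof of Theorem 1

Write $x=x_K$, $y=x_L$, $z=z(K,L)$, $p_i=p_i(K)$ and $q_j=p_j(L)$. We must show that $z^n\le(1-xy/2)^n$. Define
$$w_K=\frac{V(K,B[n-1])}{\kappa_n},\qquad m(K,L)=\frac{V(K,L,B[n-2])}{\kappa_n},\qquad d_K=1-\frac{m(K,K)}{w_K^2},$$
and put $d=1/(2n-2)$. We distinguish two cases.

*Case 1: $d_K\le d$ and $d_L\le d$.* The form $\beta(K,L)=w_Kw_L-m(K,L)$ is Minkowski bilinear. The Alexandrov–Fenchel inequality gives $\beta(K+tL,K+tL)\ge0$ for all $t\ge0$. Consequently
$$-\beta(K,L)\le\{\beta(K,K)\beta(L,L)\}^{1/2}\le d\,w_Kw_L.$$

The $(1,1)$ term of (4) is $n(n-1)\kappa_nm(K,L)$, and $p_1=n\kappa_nw_K/|K+B|$. So this term contributes to $z^n$ exactly
$$p_1q_1\Big(1-\frac1n\Big)\frac{m(K,L)}{w_Kw_L}\le p_1q_1\Big(1-\frac1n\Big)(1+d)=p_1q_1g_{11}.$$
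By (5) and Lemma A3(iii), every other term contributes at most $p_iq_jg_{ij}$. Hence (A.2) and (A.1) give
$$z^n\le\sum_{i,j}p_iq_jg_{ij}\le(1-xy/2)^n.$$

*Case 2: one of $d_K,d_L$ exceeds $d$.* By symmetry, let $d_K>d$. We first show that
$$\sum_ip_ic_{i1}\le1-x/2.\tag{A.3}$$

Since $a_0a_2=(1-d_K)a_1^2\le(1-d)a_1^2$, the sequence $a_0/(1-d),a_1,\dots,a_n$ is log-concave. For $\xi\in(0,1)$, put $\mu=d(1-\xi)^n$ and define a probability vector by
$$\tilde b_0=\frac{(1-d)b_0(\xi)}{1-\mu},\qquad \tilde b_i=\frac{b_i(\xi)}{1-\mu}\quad(i\ge1).$$
By continuity, we can choose $\xi$ so that $\tilde b_n=x^n$, that is, $x=\xi(1-\mu)^{-1/n}$. The ratio $p_i/\tilde b_i$ is then log-concave and equals $1$ at $i=n$.

Lemma A3 gives $1-c_{01}=0$ and
$$1-c_{i1}\ge\frac i{2n}-\eta\,1\{i=1\}+3\eta\,1\{i=3\}.$$
Together with Lemma A2, this yields
$$1-\sum_ip_ic_{i1}\ge\sum_i\tilde b_i(1-c_{i1})\ge\frac{\xi/2-\eta\{b_1(\xi)-3b_3(\xi)\}}{1-\mu}.$$
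On the other hand, by concavity and $(1-1/n)d=1/(2n)$,
$$(1-\mu)\frac x2=\frac\xi2(1-\mu)^{1-1/n}\le\frac\xi2-\frac{\xi(1-\xi)^n}{4n}.$$

So (A.3) follows once $\eta\{b_1(\xi)-3b_3(\xi)\}\le\xi(1-\xi)^n/(4n)$. With $r=\xi/(1-\xi)$, this condition is
$$1-\frac{(n-1)(n-2)}2r^2\le\frac{2(n-1)}{n(1+r)}.$$
For $n\ge3$, the left side is at most $1-r^2$ and the right side is at least $4/\{3(1+r)\}$. Since $(1-r^2)(1+r)\le32/27<4/3$ for $r\ge0$, the condition holds. This proves (A.3).

Now $1-x/2=\sum_ib_i(x)g_{i1}$, so (A.3) is the case $j=1$ of
$$\sum_ip_ic_{ij}\le\sum_ib_i(x)g_{ij}.$$
For $j\ne1$, this inequality follows from Lemma A3(iii) and (A.2). Its right side is nonincreasing in $j$. Thus (5), (A.2) for $L$, and (A.1) give $z^n\le(1-xy/2)^n$. $\square$

### A.4 Proof of Corollary 1

Let $t=x_Kx_L$ and $z=z(K,L)$. We must show that $z^2+t^2\le1$. If $t\le4/5$, Theorem 1 gives
$$z^2+t^2\le1-t+\tfrac54t^2\le1.$$

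Suppose that $t>4/5$. When $i+j\le n$, we have $h_{ij}=\binom{n-i}j/\binom nj\ge2^{-n}$. Hence $c_{ij}\le2^nh_{ij}$ for all $i,j$. Proposition 2 and (A.1) give $z\le2(1-t)$. Finally, $4(1-t)^2\le1-t^2$ for $t\ge3/5$. $\square$

### A.5 Proof of Theorem 2

**Proof of (i).** The middle inequality is Proposition 2, and the last one follows by counting terms. For the first, fix $i,j$ with $i+j\le n$, and take orthogonal subspaces $E,F$ of dimensions $i,j$. Write $B_E$ for the unit ball of $E$. With $r=x/(1-x)$ and $R>0$, let
$$K_R=\{u+v:\ u\in E,\ v\in E^\perp,\ |u|/R+|v|/r\le1\}.$$
Define $L_R$ in the same way from $F$ and $y$.

We have $\int_{B_E}(1-|u|)^k\,du=\kappa_i/\binom{i+k}i$. Therefore
$$|K_R|=R^i\kappa_i\kappa_{n-i}\,r^{n-i}\Big/\binom ni.$$
Rescale $E$ by $1/R$. As $R\to\infty$, the image of $K_R+B$ tends to $K_1+B_{E^\perp}$. Hence
$$\frac{|K_R+B|}{R^i}\to\kappa_{n-i}\int_{B_E}\{1+r(1-|u|)\}^{n-i}du=\kappa_i\kappa_{n-i}\sum_{k=0}^{n-i}\frac{\binom n{i+k}}{\binom ni}r^k=\kappa_i\kappa_{n-i}\frac{\bar b_i(x)}{b_i(x)},$$
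where $\bar b_i(x)=\sum_{l\ge i}b_l(x)\le1$.

It follows that $x_{K_R}^n\to x^n/\bar b_i(x)$. If $i\ge1$, this limit exceeds $x^n$. If $i=0$, then $K_R=rB$ and $x_{K_R}=x$. So $x_{K_R}\ge x$ for large $R$, and likewise $x_{L_R}\ge y$.

The body $K_R+L_R+B$ contains the orthogonal sum $RB_E+RB_F+B_{(E+F)^\perp}$, whose volume is $R^{i+j}\kappa_i\kappa_j\kappa_{n-i-j}$. Thus
$$\liminf_{R\to\infty}z(K_R,L_R)^n\ge c_{ij}\frac{b_i(x)b_j(y)}{\bar b_i(x)\bar b_j(y)}\ge c_{ij}b_i(x)b_j(y).$$
Maximizing over $i,j$ proves (i).

**Proof of (ii).** By Stirling's formula, uniformly over $i+j\le n$,
$$\log c_{ij}=\tfrac n2\Delta(i/n,j/n)+O(\log n),\qquad \log b_i(x)=-nD(i/n\|x)+O(\log n).$$
By continuity, $M_n^{1/n}\to\Phi(x,y)$. Now apply (i).

**Proof of (iii).** Stirling's formula also gives $\log h_{ij}=n\Delta(i/n,j/n)+O(\log n)$. So (A.1) implies
$$\max_{\alpha,\beta}\exp\{\Delta(\alpha,\beta)-D(\alpha\|x)-D(\beta\|y)\}=1-xy.$$
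If $\alpha=0$, the expression is at most $1-x<1-xy$, and similarly if $\beta=0$. Hence a maximizer has $\alpha,\beta>0$. There $\Delta(\alpha,\beta)<0$, by strict convexity of $u\log u$. Replacing $\Delta$ by $\Delta/2$ therefore strictly increases the value. $\square$

### A.6 Proof of Corollary 2

The lower bound is Theorem 1. For the upper bound, take an integer $1\le i<n/2$ and put $x=y=i/n$. Then $i$ is a mode of the binomial law, so $b_i(x)\ge1/(n+1)$.

Let $\omega=1+(n-2i)/2$. The function $(\log\Gamma)''$ is decreasing, and $(\log\Gamma)''(\omega)\le1/(\omega-1)$. Hence
$$-\log c_{ii}=\int_0^{i/2}\!\!\int_0^{i/2}(\log\Gamma)''(\omega+u+v)\,du\,dv\le\frac{i^2}{2(n-2i)}.$$
The definition of $\lambda_n$ and Theorem 2(i) now give
$$\lambda_n\le\frac{1-Z_n(x,x)}{x^2}\le\frac{-\log Z_n(x,x)}{x^2}\le\frac1{2(1-2x)}+\frac{2\log(n+1)}{nx^2}.$$
Choose $i=\lceil n^{2/3}(\log n)^{1/3}\rceil$ for large $n$. $\square$

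### A.7 Proof of Theorem 3

*Step 1: small bodies.* With $w_K$ and $m$ as in Section A.3, put
$$Q(K,L)=nw_Kw_L-(n-1)m(K,L).$$
Expansion in mixed volumes gives, as $\delta\to0$,
$$z(\delta K,\delta L)=1-\delta^2Q(K,L)+O(\delta^3),\qquad x_{\delta K}x_{\delta L}=\delta^2\big(|K||L|/\kappa_n^2\big)^{1/n}+O(\delta^3).$$
It therefore suffices to find zonoids close to $B$ with
$$Q(K,L)<\big(|K||L|/\kappa_n^2\big)^{1/n}.\tag{A.4}$$

*Step 2: expansion around the ball.* Let $\sigma$ be the uniform probability measure on $S^{n-1}$. Extend mixed volumes multilinearly to smooth functions on the sphere, and write
$$m_k(f_1,\dots,f_k)=V(f_1,\dots,f_k,B[n-k])/\kappa_n,\qquad m_k(f)=m_k(f,\dots,f).$$
These forms are symmetric. Let $\mathcal Rf=\nabla^2f+fI$, with spherical derivatives, and let $e_k$ be the $k$th elementary symmetric function of the eigenvalues. Then
$$m_{k+1}(f,\phi,\dots,\phi)=\binom{n-1}k^{-1}\int f\,e_k(\mathcal R\phi)\,d\sigma.\tag{A.5}$$
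In particular,
$$q(f,g):=-(n-1)m_2(f,g)=\int\{\langle\nabla f,\nabla g\rangle-(n-1)fg\}\,d\sigma.$$

Fix smooth even functions $\phi,\psi$ of mean zero and a number $\tau>0$. Let $K_\varepsilon$ have support function $1+f$, where $f=\varepsilon\phi+\varepsilon^2\tau\psi$. Every smooth even function on the sphere is the cosine transform of a continuous even function (Schneider, 2014, Section 3.5). The constant $1$ is the cosine transform of a positive constant. So $K_\varepsilon$ is a well-defined zonoid for small $|\varepsilon|$.

Take $K=K_\varepsilon$ and $L=K_{-\varepsilon}$, and write $q_\phi=q(\phi,\phi)$ and $q_\psi=q(\psi,\psi)$. Then
$$Q(K,L)=1-\varepsilon^2q_\phi+\varepsilon^4\tau^2q_\psi,\qquad \frac{|K_\varepsilon|}{\kappa_n}=1-\frac n2q(f,f)+\sum_{k=3}^n\binom nkm_k(f).$$
Odd powers of $\varepsilon$ cancel in $\log|K_\varepsilon|+\log|K_{-\varepsilon}|$. We obtain
$$\frac1n\log\frac{|K||L|}{\kappa_n^2}=-\varepsilon^2q_\phi+\varepsilon^4\Big\{-\tau^2q_\psi+(n-1)(n-2)\tau\,m_3(\psi,\phi,\phi)+\frac2n\binom n4m_4(\phi)-\frac n4q_\phi^2\Big\}+O(\varepsilon^6),$$
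where the $m_4$ term is absent if $n=3$. Consequently
$$\log Q(K,L)-\frac1n\log\frac{|K||L|}{\kappa_n^2}=\varepsilon^4G+O(\varepsilon^6),$$
with
$$G=2\tau^2q_\psi-(n-1)(n-2)\tau\,m_3(\psi,\phi,\phi)-\frac2n\binom n4m_4(\phi)+\frac{n-2}4q_\phi^2.$$
It remains to choose $\phi,\psi,\tau$ so that $G<0$.

*Step 3: three waves.* Let $\phi$ and $\psi$ be obtained by subtracting the means from
$$N^{-2}(\cos Nu_1+\cos Nu_2)\qquad\text{and}\qquad N^{-2}\cos N(u_1+u_2),$$
and let $N\to\infty$. By the Riemann–Lebesgue lemma, these means are $o(N^{-2})$. Uniformly on the sphere,
$$\mathcal R\phi=-\cos(Nu_1)\,\nabla u_1\otimes\nabla u_1-\cos(Nu_2)\,\nabla u_2\otimes\nabla u_2+O(N^{-1}).$$
The leading matrix has rank at most two, so $e_3(\mathcal R\phi)=O(N^{-1})$. Moreover,
$$e_2(\mathcal R\phi)=(1-u_1^2-u_2^2)\cos(Nu_1)\cos(Nu_2)+O(N^{-1}).$$

By (A.5), $m_4(\phi)=O(N^{-3})$. Also $q_\phi^2=O(N^{-4})$. We next use the identity
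$$4\cos a\cos b\cos(a+b)=1+\cos2a+\cos2b+\cos2(a+b).$$
With (A.5), the Riemann–Lebesgue lemma and $\int u_1^2\,d\sigma=1/n$, it gives
$$N^2(n-1)(n-2)\,m_3(\psi,\phi,\phi)\to\frac{n-2}{2n}.$$
Similarly,
$$N^2q_\psi\to\frac12\int|\nabla(u_1+u_2)|^2\,d\sigma=\frac{n-1}n.$$
Therefore
$$N^2G\to\frac{2(n-1)}n\tau^2-\frac{n-2}{2n}\tau,$$
which is negative for $\tau=(n-2)/\{8(n-1)\}$.

Fix this $\tau$, and fix $N$ so large that $G<0$. Then (A.4) holds for all sufficiently small $\varepsilon>0$. The support functions of $K_{\pm\varepsilon}$ tend to $1$ in $C^2$ as $\varepsilon\to0$, which completes the proof. $\square$

## B Proofs of the auxiliary lemmas

### B.1 Proof of Lemma A1

Fix $\rho_0$. Replacing $P$ by $T_{\rho_0}P$ and $T_\rho$ by $T_\rho T_{\rho_0}^{-1}$, we may assume $T_{\rho_0}=I$. Let $N_F$ be the normal cone of $P$ at $F$, and put $A_\rho=(T_\rho^{\mathsf T}T_\rho)^{-1}$. The normal cone of $T_\rho P$ at $T_\rho F$ is $T_\rho^{-\mathsf T}N_F$. Hence
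$$\theta(T_\rho F,T_\rho P)=\int_{N_F}e^{-\langle A_\rho\xi,\xi\rangle/2}d\xi\Big/\int_{\operatorname{lin}N_F}e^{-\langle A_\rho\xi,\xi\rangle/2}d\xi.$$

Let $H$ be the derivative of $A_\rho$ at $\rho_0$, let $\Pi_F$ be the orthogonal projection onto $\operatorname{lin}N_F$, and let $\varphi(\xi)=(2\pi)^{-(m-k)/2}e^{-|\xi|^2/2}$. The derivative of the external angle at $\rho_0$ is
$$\frac12\int_{N_F}\{\operatorname{tr}(\Pi_FH)-\langle H\xi,\xi\rangle\}\varphi\,d\xi=\frac12\int_{N_F}\operatorname{div}(\varphi\,\Pi_FH\xi)\,d\xi=\frac12\sum_G\int_{N_G}\langle H\xi,\nu_{FG}\rangle\varphi\,d\xi.$$
Here $G$ runs over the $(k+1)$-faces containing $F$, whose normal cones are the facets of $N_F$. The vector $\nu_{FG}$ is the outer unit normal of $N_F$ along $N_G$. It is also the inner unit normal of $G$ at its facet $F$.

Multiply by $\mathrm{vol}_k(F)$ and sum over $F$. For each $G$, Minkowski's relation gives $\sum_{F\subset G}\mathrm{vol}_k(F)\,\nu_{FG}=0$. So the total vanishes. $\square$

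### B.2 Proof of Lemma A2

By log-concavity, the set $\{i:p_i\ge b_i\}$ is an interval. It contains $n$, so it equals $\{i_0,\dots,n\}$ for some $i_0$. Every term in
$$\sum_i(p_i-b_i)f_i=\sum_i(p_i-b_i)(f_i-f_{i_0})$$
is then nonpositive. $\square$

### B.3 Proof of Lemma A3

**Proof of (i).** The sequence $\kappa_m$ is log-concave because $\Gamma$ is log-convex. This gives the monotonicity of $c_{ij}$, and $c_{0j}=1$ is immediate. For $g_{ij}$, adding an element to $S$ or $T$ cannot decrease $|S\cap T|$.

The relation $\kappa_m/\kappa_{m-2}=2\pi/m$ also gives the recursion
$$c_{i,j+2}=c_{ij}\Big(1-\frac i{n-j}\Big)\qquad(i+j+2\le n),\tag{B.1}$$
which we use below.

**Proof of (ii).** Put
$$u_n=c_{11}=\frac{\kappa_n\kappa_{n-2}}{\kappa_{n-1}^2},\qquad v_n=g_{11}+\eta=\frac{8n^2-12n+5}{8n(n-1)}.$$
Both sequences tend to $1$, and $u_{n+2}/u_n=(n+1)^2/\{n(n+2)\}$. The identity
$$(n+1)^3(8n^2-12n+5)-n^2(n-1)(8n^2+20n+13)=3n+5$$
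shows that $v_{n+2}/v_n<u_{n+2}/u_n$. Thus $u_n/v_n$ increases to $1$ along each parity class, and $u_n<v_n$.

For $n\ge4$, (B.1) and symmetry give $c_{31}=c_{11}(n-2)/(n-1)$. Therefore
$$g_{31}-c_{31}\ge1-\frac3{2n}-\Big(1-\frac1{2n}\Big)\frac{n-2}{n-1}-\eta=\frac1{2n(n-1)}-\eta=3\eta.$$
For $n=3$, we have $g_{31}-c_{31}=1/2\ge3\eta$.

**Proof of (iii).** We may assume $i+j\le n$. Enlarge a random $j$-set $T$ by two further random elements, and let $Y$ count those that lie in $S$. Given $S$ and $T$, the mean of $Y$ is at most $2i/(n-j)$. Since $2^{-Y}\ge1-Y/2$ for integers $Y\ge0$,
$$g_{i,j+2}\ge g_{ij}\Big(1-\frac i{n-j}\Big)\qquad(i+j+2\le n).$$
By (B.1), the inequality $c_{ij}\le g_{ij}$ therefore passes from $(i,j)$ to $(i,j+2)$. By symmetry, it also passes to $(i+2,j)$.

The inequality holds when $i=0$ or $j=0$, which settles all pairs with an even index. By (ii), it holds at $(3,1)$ and $(1,3)$, which settles all pairs of odd indices other than $(1,1)$. $\square$
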